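\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\e}{\epsilon}
\newcommand{\I}{\mathbb{I}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The Aufhebung of simplicial sets and cubical sets]{A short computation of the Aufhebung in the toposes of simplicial sets and cubical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawvere asked for the least $\ell$ such that every $n$-skeletal object of a given topos is $\ell$-coskeletal. Kennett, Riehl, Roy and Zaks showed that the answer is $2n$ for cubical sets ($n\geq 1$) and $2n-1$ for simplicial sets ($n\geq 2$). We give short, self-contained proofs of both results. For cubical sets we compare the sets of coordinates on which the faces of a sphere depend. For simplicial sets we examine a minimal face on which a sphere differs from its proposed filler. This replaces the case analysis of the original proof and covers the low dimensions as well.
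\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{level} of a topos $\mathcal{A}$ is an essential subtopos, that is, a string of adjoints $i_!\dashv i^*\dashv i_*$ in which $i_!,i_*\colon\mathcal{B}\to\mathcal{A}$ are fully faithful. The levels form a complete lattice \cite{KL}. Objects in the essential image of $i_!$ are called \emph{skeletal} for the level, and those in the essential image of $i_*$ are called \emph{coskeletal}. The \emph{Aufhebung} of a level is the least level above it for which all of its skeletal objects are coskeletal \cite{Law}.

When every map of a small category is a split epimorphism followed by a split monomorphism, the levels of its presheaf topos correspond to its full subcategories closed under subobjects \cite[Corollary 3.3]{Men}. So for simplicial and cubical sets the levels other than the top and the bottom are the dimensions $n=0,1,2,\ldots$, and the two notions above have their usual meanings. A presheaf is $n$-skeletal when all its cells of dimension greater than $n$ are degenerate. It is $\ell$-coskeletal when every $k$-sphere with $k>\ell$ has exactly one filler. We work with these standard descriptions throughout.

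Our purpose is to give a simpler proof of the main result of Kennett, Riehl, Roy and Zaks \cite{KRRZ}: the Aufhebung of level $n$ is
\[
\max(2n,\,n+1)\ \text{ for cubical sets},\qquad \max(2n-1,\,n+1)\ \text{ for simplicial sets}.
\]
These are Theorems \ref{cubethm} and \ref{simpthm} below. The term $n+1$ matters only for $n=0$ in the first formula and for $n\leq1$ in the second.

According to \cite{KRRZ}, the simplicial upper bound goes back to unpublished work of Zaks, the cubical one to Kennett and Roy, and the examples showing sharpness to Riehl. The proof in that paper, which is the only one we know in the literature, fills a sphere by a degeneracy of one of its least degenerate facets. It then checks the remaining facets one at a time by pigeonhole arguments. For simplicial sets this takes three preparatory lemmas and a proof in three parts, each divided into cases, and the $4$-spheres in a $2$-skeletal simplicial set are left to the reader. Hora, Kamio and Maehara \cite{HKM} later computed the Aufhebung for symmetric simplicial sets by a graph-theoretic development of the pigeonhole method.

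We use the same fillers and the same examples as \cite{KRRZ}. What changes is the proof that the fillers work. The new step is to use the classical fact that a degenerate simplex is determined by its boundary to prove the \emph{existence} of a filler; in \cite{KRRZ} it serves only for uniqueness. Suppose that the nondegenerate faces of a $k$-sphere have dimension at most $d$. It is easy to see that the proposed filler is correct on at least $k-d+1$ facets. A minimal face on which it is wrong contains all the vertices opposite these facets. On that face the filler is degenerate, so the sphere is not, and the face has at most $d+1$ vertices. This is impossible when $k>2d$, and one more observation excludes $k=2d$.

Cubical sets are treated in \S\ref{cubesec} and simplicial sets in \S\ref{simpsec}. Neither section depends on the other, and no proof uses a result of \cite{KRRZ} or \cite{HKM}. Morphisms act on the right of cells, so that $x(fg)=(xf)g$.

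\section{The Aufhebung for cubical sets}\label{cubesec}

Let $I=\{0<1\}$. The cube category $\I$ has objects $I^k$ for $k\geq0$. It is generated by the maps $\delta^i_a\colon I^{k-1}\to I^k$, which insert the constant $a\in\{0,1\}$ in position $i$, and the maps $\sigma^i\colon I^k\to I^{k-1}$, which delete the $i$-th coordinate. A \emph{cubical set} $X$ is a presheaf on $\I$, and its cubes of the form $w\sigma^i$ are \emph{degenerate}. Let $\square^k$ be the presheaf represented by $I^k$. Its boundary $\partial\square^k$ is generated by the $\delta^i_a$ and consists of the maps into $I^k$ that have a constant coordinate.

\begin{defn}
A $k$-\emph{sphere} in $X$ is a map $c\colon\partial\square^k\to X$. A \emph{filler} for $c$ is a $k$-cube $y$ with $y\delta^i_a=c(\delta^i_a)$ for all $i$ and $a$.
\end{defn}

To avoid renumbering coordinates, we replace the face maps by the idempotents $e^i_a=\delta^i_a\sigma^i\colon I^k\to I^k$, which reset the $i$-th coordinate to $a$. They satisfy
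\begin{equation}\label{idem}
e^i_ae^i_b=e^i_a,\qquad e^i_ae^j_b=e^j_be^i_a\quad(i\neq j).
\end{equation}

\begin{defn}
A $k$-cube $x$ is \emph{independent of} $i$ if $xe^i_a=x$ for some $a$, and hence by \eqref{idem} for both. Its \emph{support} $\supp x\subseteq\{1,\ldots,k\}$ is the set of $i$ for which this fails.
\end{defn}

By \eqref{idem} we have
\begin{equation}\label{suppeq}
\supp(xe^i_a)\subseteq\supp x\setminus\{i\}.
\end{equation}
If $\e$ is a composite of maps $\sigma^j$, then $w\e$ is independent of every coordinate that $\e$ deletes. In an $n$-skeletal cubical set every cube has this form with $\dim w\leq n$, so every support has at most $n$ elements.

\begin{prop}\label{cubeprop}
Let $c$ be a $k$-sphere, and let $d$ be the largest size of the support of one of the $k$-cubes $z^i_a=c(e^i_a)$. If $k\geq\max(2d+1,\,d+2)$, then $c$ has a filler.
\end{prop}

\begin{proof}
By \eqref{idem}, the cube $z^i_a$ is independent of $i$, and $z^i_ae^j_b=z^j_be^i_a$ for $i\neq j$. Let $y$ be one of the $z^i_a$ whose support $S$ has $d$ elements. Since $e^i_a\delta^i_a=\delta^i_a$, it is enough to prove that $z^i_a=ye^i_a$ for all $i$ and $a$.

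Suppose that $z^i_a=y$, so that $i\notin S$, and let $j\notin S\cup\{i\}$. For either value of $b$,
\[
z^j_be^i_a=z^i_ae^j_b=ye^j_b=y.
\]
By \eqref{suppeq} the support of $z^j_b$ contains $S$, so it equals $S$ by maximality. Thus $z^j_b$ is independent of $i$, and the display says that $z^j_b=y$. At least two coordinates lie outside $S$, so two applications of this argument give $z^j_b=y=ye^j_b$ for all $j\notin S$ and both values of $b$.

Now let $i\in S$ and $a\in\{0,1\}$. Since $k>2d$, some $j$ lies outside both $S$ and $\supp z^i_a$. Then
\[
z^i_a=z^i_ae^j_0=z^j_0e^i_a=ye^i_a.\qedhere
\]
\end{proof}

Uniqueness of fillers is also a consequence of \eqref{idem}.

\begin{lem}\label{cubeunique}
Two degenerate $k$-cubes that fill the same sphere are equal.
\end{lem}

\begin{proof}
Call them $x$ and $y$, and choose $e=e^i_0$ and $f=e^j_0$ with $xe=x$ and $yf=y$. Since $e$ and $f$ factor through faces, $ye=xe=x$ and $xf=yf=y$. Hence $x=xfe=xef=y$.
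\end{proof}

\begin{thm}\label{cubeupper}
Every $n$-skeletal cubical set is $\max(2n,\,n+1)$-coskeletal.
\end{thm}

\begin{proof}
Let $k\geq\max(2n+1,\,n+2)$. Any $k$-sphere has $d\leq n$, so Proposition \ref{cubeprop} fills it. All $k$-cubes are degenerate, so the filler is unique by Lemma \ref{cubeunique}.
\end{proof}

The following is a description by projections of the example in \cite[\S2]{KRRZ}.

\begin{ex}\label{cubeex}
For $n\geq1$, let $X$ be the wedge of two copies of $\square^n/\partial\square^n$, with generating $n$-cubes $u$ and $v$. It is $n$-skeletal. Let $p,q\colon I^{2n}\to I^n$ be the projections to the last $n$ and the first $n$ coordinates. For $f$ in $\partial\square^{2n}$ put
\[
c(f)=\begin{cases}upf&\text{if $qf$ has a constant coordinate,}\\ vqf&\text{if $pf$ has a constant coordinate.}\end{cases}
\]
The two conditions define subpresheaves that cover $\partial\square^{2n}$, and on their intersection both formulas give the base point. So $c$ is a $2n$-sphere. Setting the first $n$ coordinates to $0$ gives the face $u$, and setting the last $n$ to $0$ gives the face $v$. A filler would lie in one summand of the wedge together with all its faces, so there is none.
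\end{ex}

\begin{thm}\label{cubethm}
In cubical sets, level $n$ has Aufhebung $2n$ if $n\geq1$, and level $0$ has Aufhebung $1$.
\end{thm}

\begin{proof}
The upper bounds are Theorem \ref{cubeupper}. For $n\geq1$, Example \ref{cubeex} is $n$-skeletal but not $(2n-1)$-coskeletal. The cubical set $\partial\square^1$ is $0$-skeletal but not $0$-coskeletal, since its identity map is a $1$-sphere with no filler.
\end{proof}

\section{The Aufhebung for simplicial sets}\label{simpsec}

We regard a simplicial set $X$ as a presheaf on the category of all non-empty finite totally ordered sets, which is equivalent to $\Delta$. A simplex $x\in X(V)$ has \emph{vertex set} $V$, and its faces keep the names of their vertices. For non-empty $T\subseteq V$ we write $x|_T$ for the face with vertex set $T$. We abbreviate the \emph{facet} $x|_{V\setminus\{i\}}$ to $x_i$, and $x|_{V\setminus\{i,j\}}$ to $x_{ij}$. A simplex is \emph{degenerate} if it has the form $w\e$ for a non-injective surjection $\e$. As usual, $[k]=\{0<\cdots<k\}$.

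\begin{defn}
A $k$-\emph{sphere} in $X$ is a map $c\colon\partial\Delta^k\to X$. Equivalently, it is a family of simplices $c|_T\in X(T)$, indexed by the non-empty proper subsets $T\subset[k]$ and compatible with restriction. We define $c_i$ and $c_{ij}$ as for simplices. A \emph{filler} for $c$ is a simplex $y\in X([k])$ with $y|_T=c|_T$ for all such $T$.
\end{defn}

We recall the Eilenberg--Zilber lemma \cite{EZ} with its usual proof.

\begin{lem}\label{ez}
Each $x\in X(V)$ can be written in exactly one way as $w\e$ with $\e\colon V\to[r]$ surjective and $w$ nondegenerate.
\end{lem}

\begin{proof}
For existence, take $r$ minimal. Suppose that $w\e=w'\e'$ are two such expressions. For any section $\mu$ of $\e$ we have $w=w'\e'\mu$, so $\e'\mu$ is injective. Thus $r\leq r'$, and $r=r'$ by symmetry. Hence $\e'\mu$ is the identity and $w=w'$. Every vertex is in the image of some section $\mu$, so $\e=\e'$.
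\end{proof}

\begin{defn}
The number $r$ is the \emph{rank} $\rk x$. The $r+1$ fibres of $\e$, which are intervals of $V$, are the \emph{blocks} of $x$. A vertex is \emph{redundant} in $x$ if its block contains another vertex.
\end{defn}

Thus $x$ is degenerate exactly when it has a redundant vertex, and in an $n$-skeletal simplicial set all ranks are at most $n$. Rank and blocks are the ordered versions of the mass and the EZ-congruence of \cite{HKM}, where faces are also indexed by sets of vertices.

\begin{lem}\label{ranklem}
Let $x\in X(V)$, and let $T\subseteq V$ be non-empty.
\begin{enumerate}
\item[(i)] Vertices of $T$ that share a block of $x$ also share a block of $x|_T$.
\item[(ii)] $\rk x|_T\leq\rk x$, with equality if and only if $T$ meets every block of $x$. In particular, $\rk x_i=\rk x$ if and only if $i$ is redundant in $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Decompose $x=w\e$ and then $w|_{\e(T)}=w'\e'$ as in Lemma \ref{ez}. The decomposition of $x|_T$ is $w'(\e'\circ\e|_T)$. This proves (i) and shows that $\rk x|_T=\rk w|_{\e(T)}$. The latter is $r$ if $\e(T)=[r]$, and is less than $r$ otherwise.
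\end{proof}

If $i\in V$ is not the last vertex, let $e^i\colon V\to V$ send $i$ to its successor and fix the other vertices. Then $xe^i$ depends only on the facet $x_i$. If $i$ shares a block of $x$ with its successor, then $\e e^i=\e$ and so $xe^i=x$. These two facts give a quick proof of a lemma familiar from the theory of minimal fibrations \cite[\S I.10]{GJ}.

\begin{lem}\label{simpunique}
Two degenerate simplices with the same vertex set and the same facets are equal.
\end{lem}

\begin{proof}
Call them $x$ and $y$, and choose $e=e^i$ and $f=e^j$ with $xe=x$ and $yf=y$. Since the facets agree, $ye=xe=x$ and $xf=yf=y$. Hence $x(efe)=x$ and $x(fef)=y$. But $efe=fef$. Indeed, if $i$ and $j$ are adjacent, both sides send $i$ and $j$ to the successor of the larger one and fix the other vertices. Otherwise $e$ and $f$ are commuting idempotents.
\end{proof}

We can now fill spheres. The filler below is that of \cite[Proposition 3.14]{KRRZ}, and Step 1 of the proof corresponds to Lemma 3.15 there. Steps 2 and 3 replace the rest of that argument.

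\begin{prop}\label{simpprop}
Let $c$ be a $k$-sphere, and let $d$ be the largest rank of a facet of $c$. If $k\geq\max(2d,\,d+2)$, then $c$ has a filler.
\end{prop}

\begin{proof}
Let $m$ be least with $\rk c_m=d$. If $c_j$ has rank $d$ and $i$ is redundant in $c_j$, then $d=\rk c_{ij}\leq\rk c_i\leq d$ by Lemma \ref{ranklem}(ii). In that situation, therefore,
\begin{equation}\label{swap}
\rk c_i=d,\qquad i\geq m,\qquad\text{and $j$ is redundant in $c_i$.}
\end{equation}

Let $R$ be the set of redundant vertices of $c_m$. The $k$ vertices of $c_m$ form $d+1<k$ blocks, so at most $d$ blocks are singletons and $|R|\geq k-d\geq2$. By \eqref{swap}, all elements of $R$ exceed $m$. In particular $m<k$, and we may put
\[
y=c_m\sigma^m,\qquad J=R\cup\{m\},
\]
where $\sigma^m\colon[k]\to[k]\setminus\{m\}$ sends $m$ to $m+1$ and fixes the other vertices. The blocks of $y$ are those of $c_m$, with $m$ added to the block of $m+1$. We show that $y$ fills $c$.

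\smallskip
\emph{Step 1: $c_j=y_j$ for all $j\in J$.} This is clear for $j=m$, so let $j\in R$. By \eqref{swap}, $c_j$ has rank $d$ and $m$ is redundant in it. By \eqref{swap} again, no vertex below $m$ is redundant in $c_j$. So $m$ shares a block of $c_j$ with its successor $m'$ in $[k]\setminus\{j\}$.

The vertices $m$ and $m'$ also share a block of $y$. This is clear if $m'=m+1$. Otherwise $j=m+1$ is the least element of $R$, so it shares a block of $c_m$ with $m+2=m'$. By Lemma \ref{ranklem}(i), $m$ and $m'$ share a block of $y_j$. Since $c_{jm}=y_{jm}$, we get
\[
c_j=c_je^m=y_je^m=y_j.
\]

\emph{Step 2: a minimal face of disagreement.} Suppose that $y$ does not fill $c$, and let $T$ be minimal with $c|_T\neq y|_T$. By Step 1, $T$ contains $J$. In particular it contains two vertices from one block of $y$, so $y|_T$ is degenerate. By minimality, $c|_T$ and $y|_T$ have the same facets, so $c|_T$ is nondegenerate by Lemma \ref{simpunique}. Therefore
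\[
d\;\geq\;\rk c|_T\;=\;|T|-1\;\geq\;|J|-1\;\geq\;k-d\;\geq\;d.
\]
If $k>2d$, this is already a contradiction. Otherwise equality holds throughout, so $T=J$ has $d+1$ elements and $\rk c|_J=d$.

\smallskip
\emph{Step 3: the case of equality.} There are $k-d\geq2$ vertices outside $J$. Choose one of them, $s$, other than $m+1$. Then $s$ is not redundant in $y$, so $\rk y_s<d$. On the other hand, $c_s$ has the face $c|_J$ of rank $d$. By Lemma \ref{ranklem}(ii), $c_s$ has rank $d$ and $J$ meets each of its blocks. As $k>d+1$, one of these blocks is not a singleton, so some $t\in J$ is redundant in $c_s$. Step 1 gives $c_t=y_t$, and we reach the contradiction
\[
d=\rk c_{st}=\rk y_{st}\leq\rk y_s<d.\qedhere
\]
\end{proof}

\begin{thm}\label{simpupper}
Every $n$-skeletal simplicial set is $\max(2n-1,\,n+1)$-coskeletal.
\end{thm}

\begin{proof}
Let $k\geq\max(2n,\,n+2)$. Any $k$-sphere has $d\leq n$, so Proposition \ref{simpprop} fills it. All $k$-simplices are degenerate, so the filler is unique by Lemma \ref{simpunique}.
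\end{proof}

The next example is given in \cite[\S3]{KRRZ} for $n\geq3$. It works for $n=2$ as well. Recall that the horn $\Lambda^n_i\subset\Delta^n$ consists of the maps into $[n]$ whose image omits some vertex other than $i$.

\begin{ex}\label{simpex}
For $n\geq2$, let $X$ be the wedge of $\Delta^n/\Lambda^n_0$ and $\Delta^n/\Lambda^n_n$, with generating $n$-simplices $u$ and $v$ respectively. It is $n$-skeletal. Split $[2n-1]$ into $A=\{0,\ldots,n-1\}$ and $B=\{n,\ldots,2n-1\}$. Let $p,q\colon[2n-1]\to[n]$ be the order-preserving surjections that collapse $A$ to $0$ and $B$ to $n$ respectively. For a non-empty proper subset $T\subset[2n-1]$ put
\[
c|_T=\begin{cases}(up)|_T&\text{if }A\not\subseteq T,\\ (vq)|_T&\text{if }B\not\subseteq T.\end{cases}
\]
At least one condition holds, and each passes to subsets. If both hold, then $p(T)$ omits a vertex other than $0$ and $q(T)$ omits a vertex other than $n$, so both formulas give the base point. Thus $c$ is a $(2n-1)$-sphere. Since $n\geq2$, its faces on $\{0\}\cup B$ and $A\cup\{n\}$ are $u$ and $v$. A filler would lie in one summand of the wedge together with all its faces, so there is none.
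\end{ex}

\begin{thm}\label{simpthm}
In simplicial sets, level $n$ has Aufhebung $2n-1$ if $n\geq2$, and $n+1$ if $n=0$ or $1$.
\end{thm}

\begin{proof}
The upper bounds are Theorem \ref{simpupper}. For $n\geq2$, Example \ref{simpex} is $n$-skeletal but not $(2n-2)$-coskeletal. For $n\leq1$, the simplicial set $\partial\Delta^{n+1}$ is $n$-skeletal but not $n$-coskeletal, since its identity map is an $(n+1)$-sphere with no filler.
\end{proof}

\begin{rmk}
The proof of Proposition \ref{simpprop} shows where the factor $2$ comes from. A $k$-sphere with $k\geq d+2$ can fail to have a filler only if it has a nondegenerate face containing $J$. This face has at most $d+1$ vertices, and at most $d$ vertices lie outside $J$. Example \ref{simpex} is of this kind: for $n\geq3$ it has $d=n$, $m=0$ and $J=A$, and $c|_A$ is the nondegenerate last facet of $v$.
\end{rmk}

\end{document}
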